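\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\orb}{\mathcal{O}}
\newcommand{\Pro}{\mathrm{Pro}}
\newcommand{\tab}[4]{\begin{array}{|c|c|}\hline #1&#2\\ \hline #3&#4\\ \hline\end{array}}

\title{Homomesy in products of three chains via increasing subsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
C.~Vorland proved that the order ideals of $[2]\times[b]\times[c]$ have average cardinality $bc$ on every orbit of rowmotion, and of promotion in any direction. His proof goes through a theorem on $K$-promotion of increasing tableaux. In this paper, we give a short proof that uses only the definition of a toggle. We follow an increasing subsequence from the bottom row of a tableau until it bounds an entry of the top row. The same argument gives the known refined homomesies on the boundary of any product of three chains. We end with a short derivation of Vorland's recombination theorem.
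\end{abstract}

\maketitle

\section{Introduction}

A statistic is \emph{homomesic} for an action if all orbits give it the same average. J.~Propp and T.~Roby \cite{PR} introduced the term and showed that the cardinality of an order ideal of $[a]\times[b]$ is homomesic for rowmotion and for the promotion of J.~Striker and N.~Williams \cite{SW}. For a product of three chains, K.~Dilks, O.~Pechenik, and Striker \cite{DPS} defined a promotion $\Pro_v$ for each $v\in\{\pm1\}^3$; rowmotion is one of these. C.~Vorland \cite[Theorem~4.1]{V} proved that cardinality is homomesic for all eight of them on $[2]\times[b]\times[c]$.

That proof rests on several earlier papers. Vorland uses a multidimensional form of the recombination of D.~Einstein and Propp \cite{EP} to reduce to a single $v$. He then passes to $K$-promotion of increasing tableaux by the equivariant bijection of \cite{DPS}, and applies a homomesy theorem of J.~Bloom, Pechenik, and D.~Saracino \cite[Theorem~6.5]{BPS}. This theorem depends in turn on growth diagrams and on Pechenik's results on $K$-evacuation and the order of $K$-promotion \cite{P14}, which are built on the $K$-jeu de taquin of H.~Thomas and A.~Yong \cite{TY}. Pechenik's extension to the frame of any rectangular tableau \cite{P17} follows the same plan.

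In this paper, we prove \textbf{Vorland's homomesy theorem}, stated as Theorem~\ref{thm:main}, without these tools and without determining the order of promotion. We show that, for one choice of $v$, promotion lowers by one the entries of a suitably chosen increasing subsequence of a tableau (Lemma~\ref{lem:slide}). It follows that if an element of the top layer of the poset is absent now, then its antipode is present a fixed number of steps later. The converse follows by counting (Proposition~\ref{prop:antipode}), and summing over antipodal pairs gives the theorem.

The closest earlier work is \cite{P17}. There, the invariance of the length of a longest increasing subsequence under $K$-jeu de taquin \cite[Theorem~6.1]{TY} is used to compare $K$-evacuation with rotation. The idea of using increasing subsequences comes from these two papers, and Lemma~\ref{lem:slide} is a toggle analogue of one inequality in the theorem of Thomas and Yong. Our contribution is to prove this inequality directly from the toggles by an extremal choice, and to use it to compare antipodal elements within a single orbit. No cited result is needed in any proof below.

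Section~\ref{sec:background} contains the definitions. In Section~\ref{sec:direction}, we show that the choice of $v$ does not matter. In Section~\ref{sec:main}, we prove the main theorem. Section~\ref{sec:refined} records the refinements that the proof gives, and Section~\ref{sec:recomb}, which is independent of the main proof, treats recombination.

\section{Background on toggles and promotion}\label{sec:background}

Let $[n]$ be the chain $1<2<\dots<n$. Throughout, $a,b,c$ are positive integers, $P=[a]\times[b]\times[c]$ has the componentwise order, and $J(P)$ is its set of order ideals, that is, of downward closed subsets. Products of maps are applied from right to left.

\begin{definition}[\cite{CF}]
For $x\in P$, the \emph{toggle} $t_x$ is the involution of $J(P)$ that sends $I$ to the symmetric difference of $I$ and $\{x\}$ if this set is an order ideal, and fixes $I$ otherwise.
\end{definition}

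\begin{remark}\label{rmk:commute}
The toggle $t_x$ changes $I$ exactly when $I$ contains every element covered by $x$ and no element covering $x$. So $t_x$ and $t_y$ commute unless $x,y$ form a covering pair. Hence a product that uses every toggle once depends only on which member of each covering pair is toggled first.
\end{remark}

\begin{definition}[\cite{DPS}]
For $v\in\{\pm1\}^3$ and $r\in\mathbb Z$, let $T_v^r$ be the product of the commuting toggles $t_x$ with $\langle x,v\rangle=r$. \emph{Promotion} in the direction $v$ is
\[
\Pro_v=\cdots T_v^{-1}\,T_v^{0}\,T_v^{1}\cdots .
\]
Thus elements with larger $\langle x,v\rangle$ are toggled earlier. The map $\Pro_{(1,1,1)}$ is \emph{rowmotion}.
\end{definition}

\section{Homomesy and the direction of promotion}\label{sec:direction}

\begin{definition}[\cite{PR}]
Let $\tau$ be a permutation of $J(P)$. A statistic $g\colon J(P)\to\mathbb Q$ is \emph{$m$-mesic} under $\tau$ if its average on every $\tau$-orbit is $m$.
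\end{definition}

Let $\chi_x(I)$ be $1$ if $x\in I$ and $0$ otherwise. The next lemma combines two known ideas. The first is to conjugate to the product that toggles one parity class and then the other \cite{SW,DPS}. The second is that cyclically shifting a product of distinct toggles preserves the orbit sums of each $\chi_x$ \cite{EFG,JR}.

\begin{lemma}\label{lem:direction}
If a linear combination $g$ of the $\chi_x$ is $m$-mesic under one $\Pro_v$, then it is $m$-mesic under every $\Pro_v$.
\end{lemma}

\begin{proof}
Let $A$ and $B$ be products of toggles with no toggle in common. The map $B$ takes each $AB$-orbit $\orb$ bijectively to a $BA$-orbit $\orb'$, and $A$ takes $\orb'$ bijectively to $\orb$. For each $x$, at least one of $A,B$ preserves $\chi_x$, so $\chi_x$ has the same average on $\orb$ and $\orb'$. Hence $g$ is $m$-mesic under $AB$ if and only if it is $m$-mesic under $BA$.

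Now put
\[
E_r=T_v^{r}\,T_v^{r-2}\,T_v^{r-4}\cdots,\qquad W_r=E_{r-1}\,E_r\,T_v^{r+1}\,T_v^{r+2}\cdots .
\]
Since $E_{r-1}$ commutes with $T_v^s$ for $s\ge r+2$, moving $E_{r-1}$ from the left end of $W_r$ to the right end gives $W_{r+1}$. So $g$ is $m$-mesic under all of the $W_r$ or under none. For very negative $r$, we have $W_r=\Pro_v$. For large even $r$, the map $W_r$ toggles the elements with $\langle x,v\rangle$ even and then those with $\langle x,v\rangle$ odd. This map is the same for every $v$, because $\langle x,v\rangle\equiv x_1+x_2+x_3\pmod 2$.
\end{proof}

\section{Homomesy on $J([2]\times[b]\times[c])$ and increasing subsequences}\label{sec:main}

\begin{theorem}[{\cite[Theorem~4.1]{V}}]\label{thm:main}
For every $v\in\{\pm1\}^3$, the cardinality statistic on $J([2]\times[b]\times[c])$ is $bc$-mesic under $\Pro_v$.
\end{theorem}

By Lemma~\ref{lem:direction} we may choose the direction, and we take
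\[
\partial=\Pro_{(1,-1,1)}.
\]
The first chain may have any length $a$ until the last step of the proof. We begin with a standard encoding of order ideals.

\begin{definition}
A \emph{tableau} is an $a\times b$ matrix with entries in $[b+c]$ that increase strictly along rows and weakly down columns. Row $1$ is the top row. The tableau of $I\in J(P)$ is given by
\[
M_I(i,j)=j+\#\{k\in[c] : (i,j,k)\notin I\}.
\]
\end{definition}

Subtracting $j$ from column $j$, for each $j$, identifies tableaux with the matrices that have entries in $\{0,\dots,c\}$ and weakly increasing rows and columns. So $I\mapsto M_I$ is a bijection from $J(P)$ to the set of tableaux, and
\begin{equation}\label{eq:member}
(i,j,k)\in I\iff M_I(i,j)\le j+c-k.
\end{equation}

We need only one fact about the effect of $\partial$ on a tableau. Its proof toggles one chain at a time, as in the work of S.~Haddadan \cite{H} and of M.~Plante and Roby \cite{PlR}.

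\begin{lemma}\label{lem:entry}
Let $e=M_I(i,j)\ge2$, and suppose that $i=1$ or $M_I(i-1,j)<e$. Then $e-1$ appears in row $i$ of $M_{\partial I}$.
\end{lemma}

\begin{proof}
In a covering pair, $\partial$ first toggles the element with the larger first coordinate, the smaller second coordinate, or the larger third coordinate. By Remark~\ref{rmk:commute}, we may therefore compute $\partial$ by visiting the rows from bottom to top, each from left to right, and toggling $(p,q,c),\dots,(p,q,1)$ in this order at the box $(p,q)$. A visit changes only the entry of the visited box. If lowering that entry by one gives a tableau, then the visit does exactly this: the toggles above the least absent element of the chain do nothing, that element is added, and the toggles below it then do nothing.

When we reach $(i,j)$, the box above it, if any, has not been visited, so its entry is at most $e-1$. The box to its left, if any, holds its final entry, which is at most $e-1$. If that final entry is $e-1$, we are done. Otherwise lowering $e$ to $e-1$ gives a tableau, so the visit does this.
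\end{proof}

\begin{definition}
An \emph{increasing subsequence} of a tableau is a sequence of boxes whose row indices weakly decrease and whose entries strictly increase.
\end{definition}

\begin{lemma}\label{lem:slide}
Let $s\ge2$. If $M_I$ has an increasing subsequence of length $\ell$ with entries in the interval $[s,t]$, then $M_{\partial I}$ has one of length $\ell$ with entries in $[s-1,t-1]$.
\end{lemma}

\begin{proof}
Among all such subsequences of $M_I$, choose one with the least sum of row indices. Suppose that one of its boxes has the same entry as the box directly above it. Move this box, together with all later boxes of the subsequence in the same row, up one row. The entries of the moved boxes still increase strictly, the first is unchanged, and the last has not grown. The row indices still weakly decrease. So we again have an increasing subsequence of length $\ell$ with entries in $[s,t]$, contradicting our choice.

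Thus Lemma~\ref{lem:entry} applies to every box of the chosen subsequence. For each of its entries $e$, we find $e-1$ in the same row of $M_{\partial I}$, and these entries form the required subsequence.
\end{proof}

The \emph{antipode} of $x=(i,j,k)\in P$ is $x^*=(a+1-i,\,b+1-j,\,c+1-k)$.

\begin{proposition}\label{prop:antipode}
Let $x=(1,j,k)\in P$ and $d=b-j+k$. For every $I\in J(P)$,
\[
x^*\notin I\iff x\in\partial^{d}I.
\]
Consequently, $\chi_x+\chi_{x^*}$ is $1$-mesic under $\partial$.
\end{proposition}

\begin{proof}
Suppose $x^*\notin I$. By \eqref{eq:member}, $M_I(a,b+1-j)>d$. So the last $j$ boxes of the bottom row of $M_I$ form an increasing subsequence with entries in $[d+1,b+c]$. Applying Lemma~\ref{lem:slide} $d$ times gives an increasing subsequence of $M_{\partial^dI}$ of length $j$ with entries at most $b+c-d=j+c-k$. Its column indices strictly increase, since moving weakly up and weakly left cannot increase an entry. Its last box is therefore in column $j$ or further right, and so $M_{\partial^dI}(1,j)\le j+c-k$. By \eqref{eq:member}, $x\in\partial^dI$.

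We have shown that the permutation $\partial^d$ maps $\{I: x^*\notin I\}$ into $\{I: x\in I\}$. These two sets have the same size, since the involution $I\mapsto\{y: y^*\notin I\}$ of $J(P)$ exchanges them. This gives the converse.

Finally, $\chi_x(\partial^dI)+\chi_{x^*}(I)=1$ for all $I$. Since $\partial^d$ permutes each $\partial$-orbit, averaging this identity over an orbit gives the last statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
When $a=2$, the $bc$ pairs $\{x,x^*\}$ with $x=(1,j,k)$ partition $P$. So cardinality is the sum of the $bc$ statistics $\chi_x+\chi_{x^*}$. It is $bc$-mesic under $\partial$ by Proposition~\ref{prop:antipode}, and hence under every $\Pro_v$ by Lemma~\ref{lem:direction}.
\end{proof}

\begin{example}
For $a=b=c=2$, the $\partial$-orbit of the empty order ideal has the tableaux
\[
\tab3434\ \longrightarrow\ \tab2334\ \longrightarrow\ \tab1223\ \longrightarrow\ \tab1212\ \longrightarrow\ \tab1414\ .
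\]
The cardinalities are $0,2,6,8,4$, with average $4=bc$. Take $x=(1,2,2)$, so that $d=2$. In the first tableau, the proof of Lemma~\ref{lem:slide} moves the subsequence $3,4$ from the bottom row to the top row. It then becomes $2,3$ and $1,2$, which shows that $x$ lies in the third order ideal.
\end{example}

\section{Refined results}\label{sec:refined}

Since Proposition~\ref{prop:antipode} holds for all $a$, it also applies to an arbitrary product of three chains. Call $(i,j,k)\in P$ a \emph{boundary element} if $i\in\{1,a\}$, $j\in\{1,b\}$, or $k\in\{1,c\}$.

\begin{corollary}\label{cor:boundary}
Let $S$ be a set of boundary elements of $[a]\times[b]\times[c]$ that is closed under $x\mapsto x^*$. Then the statistic $I\mapsto\#(I\cap S)$ is $\frac{\#S}{2}$-mesic under every $\Pro_v$.
\end{corollary}

\begin{proof}
The statistic equals $\frac12\sum_{x\in S}(\chi_x+\chi_{x^*})$, so it suffices to show that each $\chi_x+\chi_{x^*}$ in this sum is $1$-mesic under every $\Pro_v$. Permuting the three chains respects antipodes and permutes the coordinates of $v$. After such a permutation, and after exchanging $x$ with $x^*$ if necessary, we may assume $x=(1,j,k)$. Now apply Proposition~\ref{prop:antipode} and Lemma~\ref{lem:direction}.
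\end{proof}

If one of the chains has two elements, we may take $S=P$, which gives \cite[Corollary~4.17]{V}. Taking $S$ to be a pair of antipodal boundary columns gives \cite[Corollaries~5.3 and~5.7]{V}. We do not claim Corollary~\ref{cor:boundary} as a new statement, since it can also be extracted from \cite[Section~3]{P17} by the methods of \cite{V}. The restriction to the boundary cannot be dropped: cardinality is not homomesic on $J([3]\times[3]\times[4])$ \cite[Proposition~4.18]{V}.

\section{Recombination in a product of $n$ chains}\label{sec:recomb}

The second main theorem of \cite{V} was developed as a tool for Theorem~\ref{thm:main}. We have not needed it, but it too follows from the passage from $AB$ to $BA$. Conjugating elements like the one below appear in \cite[Theorem~5.4]{SW} and \cite[Theorem~6.5]{V}. Section~\ref{sec:background} applies unchanged to $Q=[a_1]\times\dots\times[a_n]$ and $v\in\{\pm1\}^n$.

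\begin{theorem}[{\cite[Theorem~4.5]{V}}]
Let $u,v\in\{\pm1\}^n$ differ exactly in coordinate $\gamma$, with $v_\gamma=1$. For $I\in J(Q)$, let $\Delta I=\{x\in Q: x\in\Pro_v^{\,x_\gamma-1}(I)\}$. Then $\Delta$ is a permutation of $J(Q)$, and $\Pro_u\,\Delta=\Delta\,\Pro_v$.
\end{theorem}

\begin{proof}
Put $h=a_\gamma$. Let $L_j$ be the product of the $t_x$ with $x_\gamma=j$, in the order in which they occur in $\Pro_v$. Set $B_r=L_{r+1}\cdots L_h$ and $V_r=L_r\cdots L_1B_r$. By Remark~\ref{rmk:commute}, we have $V_1=\Pro_v$, $V_h=\Pro_u$, and $V_{r+1}=B_rV_rB_r^{-1}$ for $r<h$. So the permutation $D_r=B_{r-1}\cdots B_1$, where $D_1$ is the identity, satisfies $V_rD_r=D_r\Pro_v$.

The order ideal $D_{r+1}I=B_rD_rI$ agrees with $D_rI$ where $x_\gamma\le r$, and with $V_rD_rI=D_r\Pro_v(I)$ where $x_\gamma>r$. By induction on $r$, we have $x\in D_rI$ if and only if $x\in\Pro_v^{\min(x_\gamma,r)-1}(I)$. Hence $\Delta=D_h$.
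\end{proof}

\end{document}
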